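\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Decay Estimates and the Critical Size Problem for Diffusion on Time-Varying Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a moving domain $\Omega_t$ with absorbing boundary, the heat flow decays at least as fast as the integral of the frozen principal eigenvalues predicts. We estimate the additional decay from above and below by one explicit functional of the motion. The domains are uniformly bounded and uniformly smooth in space, but only continuous in time. As a consequence, we characterize the motions for which the frozen eigenvalues give the size of the solution up to a constant factor. This yields a necessary and sufficient condition for persistence in a habitat that never exceeds the critical size. For a moving interval it settles the critical length problem, for which only separate sufficient conditions for persistence and for extinction were available. The criterion involves the length deficit, the distance of the endpoints from their inner H\"older envelopes of order $1/2$, and a truncated $H^{1/4}$ energy.
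\end{abstract}

\section{Introduction}

A population that diffuses in a patch with hostile surroundings survives only if the patch is large enough. This observation of Skellam \cite{Sk} and of Kierstead and Slobodkin \cite{KS} underlies much of spatial ecology \cite{CC}. Real patches, however, expand, shrink and drift. Models with uniformly shifting habitats were studied in \cite{PL,BDNZ}, and models on growing or periodically evolving domains in \cite{CGM,LZZ}. It is natural to ask what becomes of the critical size when nothing special is assumed about the motion.

We consider
\begin{equation}\label{main}
\begin{cases}
\partial_tu=\Delta u+f(u), & t>0,\ x\in\Omega_t,\\
u=0, & t>0,\ x\notin\Omega_t,\\
u(0,x)=u_0(x), & x\in\Omega_0,
\end{cases}
\end{equation}
where $u_0\ge0$ is bounded and not almost everywhere zero, and $f'(0)=\alpha>0$. On a fixed interval the critical length is $L_*=\pi/\sqrt\alpha$. Allwright \cite{A1,A2} investigated moving intervals $\Omega_t=(a(t),b(t))$. She showed in \cite{A2} that both extinction and persistence can occur when $b-a<L_*$ at all times, and gave sufficient conditions for each. Her estimates require twice differentiable endpoints and contain their velocities and accelerations, and the two sets of conditions are not complementary. The \emph{critical length problem} is to decide exactly when such a population persists.

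Behind this problem lies a question about the heat equation. Let $\lambda(t)$ be the principal Dirichlet eigenvalue of $-\Delta$ in $\Omega_t$. When $f=0$, for which motions is it true that
\begin{equation}\label{adiabatic}
\|u(t)\|_{L^2}\asymp\exp\Big(-\int_0^t\lambda(s)\dd s\Big)\quad\text{for all }t\ge0\,?
\end{equation}
For Brownian motion between two curves, the logarithmic version of \eqref{adiabatic} goes back to Mogul'skii \cite{Mo}. Finer bounds for smooth curves were obtained by Novikov \cite{No} and Roberts \cite{Ro}. For time-periodic domains, Allwright \cite{A3} compared the decay rate with the mean of $\lambda$ and studied its dependence on the frequency. To our knowledge, no necessary and sufficient condition for \eqref{adiabatic} has been given, even for smooth curves.

The usual reduction to a fixed domain makes the whole solution follow the boundary, and so charges the motion for its kinetic energy. In fact a vibration of frequency $\omega$ disturbs only a layer of width $\omega^{-1/2}$. Conversely, an intrusion of the boundary causes a definite loss however brief it is. We therefore work directly in the space-time domain. In Definition \ref{def} we introduce a functional $\cS$ that measures both effects, and in Theorem \ref{thm} we prove
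\begin{equation}\label{twosided}
c\,\cS([0,t])-O(1)\le-\log\|u(t)\|_{L^2}-\int_0^t\lambda(s)\dd s\le C\,\cS([0,t])+O(1).
\end{equation}
The first inequality holds for every continuous motion. The second holds if the motion is uniformly continuous, or if $\cS$ is eventually small on unit intervals. It follows, with no extra assumption, that \eqref{adiabatic} is equivalent to $\cS([0,\infty))<\infty$. Theorem \ref{interval} then solves the critical length problem in terms of $a$ and $b$ alone.

The first inequality is proved with a maximal function and a parabolic Whitney covering, in the manner of the Lipschitz truncation of Kinnunen and Lewis \cite{KL}. For the second, we patch frozen eigenfunctions into an auxiliary function and compare the solution with it by a Hardy inequality in space-time. Lipschitz envelopes play a similar role in Burdzy's work on the angular derivative \cite{Bu}, and fractional regularity in time of a moving boundary is central to the study of caloric measure by Lewis and Murray \cite{LM}.

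We assume throughout that
\begin{itemize}
\item[\textbf{(Q)}] each $\Omega_t\subset\R^n$ is a nonempty connected open set of diameter at most $1$ that satisfies the interior and exterior ball conditions with a fixed radius $\kappa>0$, and the signed distance from $x$ to $\partial\Omega_t$ is continuous in $(t,x)$.
\end{itemize}
Any other uniform bound on the diameter reduces to $1$ by parabolic scaling. For the reaction term we use one of the following:
\begin{itemize}
\item[\textbf{(F1)}] $f$ is locally Lipschitz, $f(u)\le\alpha u$ for $u\ge0$, and $f(u)=\alpha u$ for small $u\ge0$;
\item[\textbf{(F2)}] $f(u)=\alpha u-u^2$.
\end{itemize}

Section 2 defines the solutions and the functional $\cS$. Sections 3 and 4 prove the two halves of \eqref{twosided}. Section 5 treats the threshold dynamics of \eqref{main}, and Section 6 works out four kinds of motion.

\section{The heat flow on a time-varying domain}

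Put $\Omega_t=\Omega_0$ for $t<0$, and let $Q=\{(t,x):x\in\Omega_t\}$, which is open. Functions on $Q$ are extended by zero. For an interval $I$, let $Q_I=Q\cap(I\times\R^n)$ and let $I^+$ be the $1$-neighbourhood of $I$. The norm and inner product of $L^2(\R^n)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$, $\kappa$ and the number $M$ of Definition \ref{def}.

\subsection{Frozen eigenfunctions and the deficit}

Let $\phi_t>0$ be the principal eigenfunction of $\Omega_t$ with $\|\phi_t\|=1$. Write
\[
\Phi(t,x)=\phi_t(x),\qquad\delta(t,x)=\operatorname{dist}(x,\R^n\setminus\Omega_t).
\]
The ball conditions give the following standard uniform bounds, the last being Hardy's inequality (see \cite{Da,GT}):
\begin{equation}\label{frozen}
\lambda\le C,\quad c\delta\le\Phi\le C\delta,\quad|\nabla\Phi|\le C,\quad
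\|v/\delta\|\le C\|\nabla v\|\ \text{ for }v\in H_0^1(\Omega_t).
\end{equation}
The form $\cA_t(v,w)=\langle\nabla v,\nabla w\rangle-\lambda(t)\langle v,w\rangle$ is nonnegative on $H^1_0(\Omega_t)$. We write $\cA_t(v)=\cA_t(v,v)$. The domains allowed in \textbf{(Q)} form a compact family up to translation, so their spectral gaps are bounded below. Splitting off the component along $\phi_t$, we get
\begin{equation}\label{gap}
\|\psi-\phi_t\|_{H^1}^2\le C\cA_t(\psi)\quad\text{if }\psi\in H_0^1(\Omega_t),\ \psi\ge0,\ \|\psi\|=1.
\end{equation}

Let $W$ be Brownian motion with generator $\Delta$. The Dirichlet heat flow on $Q$ is
\[
U(t,s)v(x)=\mathbb E\big[v(x+W_{t-s});\ x+W_\tau\in\Omega_{t-\tau}\text{ for }0\le\tau\le t-s\big].
\]
It gives the classical solution whenever one exists. Let $u=U(\cdot,t_0)u_0$, where $u_0\ge0$ is bounded and nonzero in $L^2(\Omega_{t_0})$. Then $u$ is a smooth positive solution of the heat equation in $Q_{(t_0,\infty)}$, and
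\begin{equation}\label{dom}
0\le u(t)\le e^{(t-s)\Delta}u(s),\qquad t_0\le s<t.
\end{equation}
By dominated convergence, $u$ is continuous from $[t_0,\infty)$ into $L^2$. Its \emph{profile} and its \emph{deficit} are
\[
\psi(t)=\frac{u(t)}{\|u(t)\|},\qquad D(t)=\log\frac{\|u_0\|}{\|u(t)\|}-\int_{t_0}^t\lambda(s)\dd s.
\]

\begin{lemma}\label{energy}
We have $u(t)\in H_0^1(\Omega_t)$ for almost every $t$, and
\[
\nu:=\Delta u^2-\partial_tu^2-2|\nabla u|^2
\]
is a nonnegative measure on $(t_0,\infty)\times\R^n$. The deficit is continuous and nondecreasing, with
\begin{equation}\label{dD}
\mathrm dD=\cA_t(\psi)\dd t+\frac{\nu(\mathrm dt\times\R^n)}{2\|u(t)\|^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dom}, $\partial_tu\le\Delta u$ in distributions on $(t_0,\infty)\times\R^n$. The space-time mollifications $u_\eta$ are thus smooth nonnegative subsolutions, and $\Delta u_\eta^2-\partial_tu_\eta^2\ge2|\nabla u_\eta|^2$. Testing with cutoff functions bounds $\nabla u_\eta$ in $L^2_{\rm loc}$. Hence $\nabla u\in L^2_{\rm loc}$ and $\nu\ge0$. An $H^1(\R^n)$ function that vanishes outside $\Omega_t$ belongs to $H_0^1(\Omega_t)$. Integration in $x$ gives \eqref{dD}.
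\end{proof}

\subsection{The cost of a motion}

The parabolic distance to the complement of $Q$ is
\[
\varrho(t,x)=\min_{(s,y)\notin Q}\max\{|t-s|^{1/2},|x-y|\}.
\]
Clearly $\varrho\le\delta\le1/2$.

\begin{definition}\label{def}
Fix any $M\ge M_0$, where $M_0=M_0(n,\kappa)\ge4$ is given by Lemma \ref{exposed}. The exposed set is $E=\{(t,x)\in Q:\delta>M\varrho\}$. Put $\Phi^\flat=\Phi\one_{Q\setminus E}$ and
\[
\sigma(t,x)=\one_E(t,x)+\frac1{\varrho(t,x)^4}\int_{|s-t|\le\varrho(t,x)^2/4}|\Phi^\flat(t,x)-\Phi^\flat(s,x)|^2\dd s.
\]
The cost of the motion during $I$ is $\cS(I)=\iint_{Q_I}\sigma\dd x\dd t$.
\end{definition}

A point is exposed if the boundary comes near it within a time much shorter than its diffusion time to the present boundary. The second term in $\sigma$ measures how the frozen eigenfunction changes over the local diffusion time.

In the range of integration, $\varrho(s,x)/\varrho(t,x)\in[1/2,3/2]$. Since $\Phi^\flat\le C\varrho$, it follows that $\sigma\le C$ and $\cS([t,t+1])\le C$. By Fubini's theorem, every $H\ge0$ satisfies
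\begin{equation}\label{fubini}
\iint_{Q_I}\varrho^{-2}\int_{|s-t|\le\varrho^2/4}H(s,x)\dd s\dd x\dd t\le C\iint_{Q_{I^+}}H.
\end{equation}

For $X=(t,x)$ let $P(X,r)=(t-r^2,t+r^2)\times B(x,r)$. We fix a Whitney covering \cite[Chapter I]{St}. It consists of points $X_j\in Q$ and radii $r_j=\varrho(X_j)/100$ such that the cylinders $P(X_j,r_j)$ cover $Q$ and the cylinders $P(X_j,r_j/5)$ are disjoint. Then $\varrho\asymp r_j$ on $P(X_j,75r_j)$, and these larger cylinders have bounded overlap. We also fix a partition of unity $\chi_j\in C_c^\infty(P(X_j,2r_j))$ on $Q$ with $r_j|\nabla\chi_j|+r_j^2|\partial_t\chi_j|\le C$.

Finally, let $B\subset\Omega_t\cap\Omega_s$ be a ball of radius $r$, and let $v=\phi_t-\phi_s+\text{const}$. Then $\Delta(\Delta+\lambda(t))(\Delta+\lambda(s))v=0$ in $B$. Interior elliptic estimates and scaling give
\begin{equation}\label{elliptic}
\|v\|_{L^2(\frac12B)}+r\|\nabla v\|_{L^2(\frac12B)}\le Cr^{-1}\|v\|_{H^{-1}(B)}\le C\|v\|_{L^2(B)},
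\end{equation}
where the $H^{-1}(B)$ norm is dual to $\|\nabla\cdot\|$ on $H_0^1(B)$.

\section{Decay caused by the motion}

In this section we bound the cost by the deficit of $u=U(\cdot,0)u_0$. Fix $I=[k,k+1]$ with $k\ge2$, and put $D_*=D(k+2)-D(k-1)$. In the two lemmas below we assume $D_*\le1$ and normalize $\|u(k-1)\|=1$. Set
\[
w(t)=\exp\Big(\int_{k-1}^t\lambda(s)\dd s\Big)u(t),\qquad g=w-\Phi.
\]
On $I^+$ we have $u\asymp w$ and $0\le1-\|w(t)\|\le D_*$. Hence \eqref{frozen}, \eqref{gap} and \eqref{dD} imply
\begin{equation}\label{small}
\iint_{Q_{I^+}}\Big(|\nabla g|^2+\frac{g^2}{\delta^2}\Big)+\nu(I^+\times\R^n)\le CD_*.
\end{equation}

\begin{lemma}\label{exposed}
There is $M_0=M_0(n,\kappa)\ge4$ such that $|E\cap Q_I|\le CD_*$ for every $M\ge M_0$.
\end{lemma}

\begin{proof}
No constant in this proof depends on $M$. Let $\mu$ be the restriction of $|\nabla g|^2\dd x\dd t+\nu$ to $I^+\times\R^n$. Let $Z$ be the set of $X\in Q_I$ such that either $|g(X)|>\Phi(X)/2$, or $\mu(P(X,r))>|P(X,r)|$ for some $r>0$. By \eqref{small} and the weak type maximal inequality, $|Z|\le CD_*$. It suffices to prove that $\delta\le C\varrho$ on $Q_I\setminus Z$.

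Take $X=(t,x)\in Q_I\setminus Z$. Put $r=\varrho(X)$, $J=[t-r^2,t+r^2]$ and $B=B(x,3r)$. Since $|\nabla u|\le C(1+|\nabla g|)$,
\[
m:=\iint_{J\times B}|\nabla u|^2+\nu(J\times B)\le Cr^{n+2}.
\]
There are $s\in J$ and $y\notin\Omega_s$ with $|x-y|\le r$. By the exterior ball condition, $B\setminus\Omega_s$ contains a ball $B'$ of radius $\kappa r$. Choose $\theta\in C_c^\infty(B')$ with $0\le\theta\le1$, $\theta=1$ on $\frac12B'$ and $|\nabla\theta|\le C/r$. The continuous function $V(\tau)=\int\theta^2u(\tau)^2$ vanishes at $s$, and
\[
\mathrm dV=-\Big(\int4\theta u\nabla\theta\cdot\nabla u+2\theta^2|\nabla u|^2\dd x\Big)\dd\tau-\int\theta^2\,\nu(\mathrm d\tau\times\mathrm dx).
\]
Integrating from $s$ in either direction gives $\max_JV\le C(m\max_JV)^{1/2}+2m$. So $\max_JV\le Cm$. The Poincar\'e inequality on $B$ now yields
\[
\iint_{J\times B}u^2\le C\int_JV+Cr^2m\le Cr^{n+4}.
\]
Since $u$ solves the heat equation in $P(X,r)$, this implies $u(X)\le Cr$. On the other hand, $u(X)\ge c\Phi(X)\ge c\delta(X)$.
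\end{proof}

\begin{lemma}\label{oscillation}
We have
\[
\iint_{Q_I}\varrho^{-4}\int_{|s-t|\le\varrho^2/4}|w(t,x)-w(s,x)|^2\dd s\dd x\dd t\le CD_*.
\]
\end{lemma}

\begin{proof}
Suppose that $P(X_j,r_j)$ meets $Q_I$. Write $r=r_j$ and $P(X_j,75r)=J\times B$, and put $m_j=\int_J\|g\|_{H^1(B)}^2\dd t$. In $Q$ we have $\partial_tw=\Delta g+\lambda g$. Therefore
\[
\|w(t)-w(s)\|_{H^{-1}(B)}\le Crm_j^{1/2},\qquad s,t\in J.
\]
Let $\bar g(t)$ be the mean of $g(t)$ over $B$, and let $v=\phi_t-\phi_s+\bar g(t)-\bar g(s)$. By the Poincar\'e inequality,
\[
\|w(t)-w(s)-v\|_{L^2(B)}\le Cr\big(\|\nabla g(t)\|_{L^2(B)}+\|\nabla g(s)\|_{L^2(B)}\big).
\]
Applying \eqref{elliptic} to $v$, we obtain
\[
\|w(t)-w(s)\|^2_{L^2(\frac12B)}\le Cm_j+Cr^2\big(\|\nabla g(t)\|^2_{L^2(B)}+\|\nabla g(s)\|^2_{L^2(B)}\big).
\]
The integral of the right side over $J\times J$ is at most $Cr^4m_j$. If $(t,x)\in P(X_j,r)$ and $|s-t|\le\varrho(t,x)^2/4$, then $s\in J$ and $x\in\frac12B$. Thus $P(X_j,r)$ contributes at most $Cm_j$ to the integral in the lemma. We sum over $j$ and use \eqref{small}.
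\end{proof}

\begin{proposition}\label{upper}
For all $t\ge0$, $\cS([0,t])\le CD(t)+C$.
\end{proposition}

\begin{proof}
Let $D_*\le1$, $(t,x)\in Q_I$ and $|s-t|\le\varrho(t,x)^2/4$. Put $H=\one_E+g^2/\delta^2$. Then
\[
|\Phi^\flat(t,x)-\Phi^\flat(s,x)|^2\le C|w(t,x)-w(s,x)|^2+C\varrho(t,x)^2\big(H(t,x)+H(s,x)\big).
\]
Indeed, if one of the two points is exposed, this follows from $\Phi^\flat\le C\varrho$. Otherwise $\Phi^\flat=w-g$ and $\delta\le M\varrho$ at both points. By Lemma \ref{oscillation}, \eqref{fubini} and \eqref{small},
\[
\cS(I)\le CD_*+C|E\cap Q_{I^+}|.
\]
This bound and that of Lemma \ref{exposed} are trivial when $D_*>1$. Summing both over $k$ proves the claim, since each of the boundedly many unit intervals left at the ends of $[0,t]$ has bounded cost.
\end{proof}

\section{Lower bounds for solutions}

We now prove the converse estimate. Write $P_j=P(X_j,4r_j)=J_j\times B_j$, and let
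\[
G_j=\{s\in J_j:\{s\}\times B_j\not\subset E\}.
\]
Since $\delta$ is $1$-Lipschitz in $x$,
\begin{equation}\label{goodtimes}
\delta\le Cr_j\quad\text{on }G_j\times B_j.
\end{equation}
Let $0\le t_0<T$ and let $\varepsilon>0$ be small. Up to Proposition \ref{lower} we assume
\begin{itemize}
\item[\textbf{(S)}] $\cS([t,t+1])\le\varepsilon$ for $t_0-2\le t\le T+2$.
\end{itemize}
Call $j$ \emph{initial} if $r_j\le\varepsilon$ and $t_0\in J_j$. Call $j$ \emph{active} if it is not initial and $|J_j\setminus G_j|\le r_j^2$. Let $\Sigma$ be the union of the cylinders $P(X_j,2r_j)$ over all active $j$.

\subsection{An auxiliary function}

\begin{lemma}\label{aux}
Assume {\rm\textbf{(S)}} with $\varepsilon$ below a constant depending on $n,\kappa,M$. There is a function $\Psi$ on $Q_{[t_0,T]}$, vanishing outside $\Sigma$, with these properties:
\begin{enumerate}
\item[(1)] $\|\Psi(t)\|=1$, $0\le\Psi\le C\varrho$, and $|\nabla\Psi|+\varrho|\partial_t\Psi|\le C$.
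\item[(2)] $\Psi(t_0,x)=0$ if $\delta(t_0,x)<\varepsilon$.
\item[(3)] The function $R(t)=\|\nabla(\Psi-\Phi)(t)\|^2+\|\varrho\,\partial_t\Psi(t)\|^2$ satisfies $\int_IR\le C\cS(I^+)+C\varepsilon^2$ for every interval $I\subset[t_0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta_j=|P_j|$ if $j$ is initial, and $\beta_j=\iint_{P_j}\sigma$ otherwise. The initial indices contribute at most $C\varepsilon^2$ to $\sum_j\beta_j$. We first choose functions $\Psi_j=\Psi_j(x)$ with $0\le\Psi_j\le Cr_j$ and $|\nabla\Psi_j|\le C$ on $B_j$, such that
\begin{equation}\label{local}
r_j^{-2}\iint_{P_j}|\Psi_j-\Phi^\flat|^2+\iint_{J_j\times\frac12B_j}|\nabla(\Psi_j-\Phi)|^2\le C\beta_j.
\end{equation}
If $j$ is not active, then $|P_j|\le C\beta_j$, and we take $\Psi_j=0$.

Let $j$ be active. For $(t,x)\in P_j$ and $s\in G_j$ we have $|s-t|\le\varrho(t,x)^2/4$ and, by \eqref{goodtimes},
\[
|\phi_s(x)-\Phi^\flat(t,x)|^2\le2|\Phi^\flat(s,x)-\Phi^\flat(t,x)|^2+Cr_j^2\one_E(s,x).
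\]
Averaging over $s\in G_j$, we find $s_j\in G_j$ such that $\Psi_j=\phi_{s_j}$ satisfies the bound for the first term in \eqref{local}. For $t\in G_j$, \eqref{elliptic} and \eqref{goodtimes} give
\[
\int_{\frac12B_j}|\nabla(\Psi_j-\phi_t)|^2\le C\int_{B_j}\big(r_j^{-2}|\Psi_j-\Phi^\flat|^2+\one_E\big)(t,x)\dd x.
\]
For $t\in J_j\setminus G_j$ the same inequality holds, because the gradients are bounded and the whole slice is exposed. This proves \eqref{local}.

Set $\Psi^0=\sum_j\chi_j\Psi_j$. It satisfies (2) and the pointwise bounds in (1). Since $\sum_j\chi_j=1$,
\begin{gather*}
\partial_t\Psi^0=\sum_j(\Psi_j-\Phi^\flat)\partial_t\chi_j,\\
\nabla(\Psi^0-\Phi)=\sum_j\big[\chi_j\nabla(\Psi_j-\Phi)+(\Psi_j-\Phi^\flat)\nabla\chi_j\big].
\end{gather*}
Let $R^0$ be defined as $R$, with $\Psi^0$ in place of $\Psi$. By \eqref{local} and bounded overlap, $R^0$ satisfies the bound in (3) on every interval.

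It remains to normalize. The function $N(t)=\|\Psi^0(t)\|^2$ is Lipschitz, and
\[
|N-1|+|N'|\le C(R^0)^{1/2}.
\]
Thus \textbf{(S)} gives $1/2\le N\le2$ on $[t_0,T]$ if $\varepsilon$ is small. The function $\Psi=N^{-1/2}\Psi^0$ satisfies (1), (2) and $R\le CR^0$.
\end{proof}

Let $v=U(\cdot,t_0)\Psi(t_0)$. Until Theorem \ref{thm}, $\psi$ and $D$ denote the profile and the deficit of $v$. Put
\[
z=\psi-\Psi,\qquad g=\psi-\Phi.
\]
We extend $z$ and $D$ continuously by zero to $t<t_0$. By \eqref{frozen}, \eqref{gap} and \eqref{dD},
\begin{equation}\label{zg}
\big(\|g\|_{H^1}^2+\|z\|_{H^1}^2+\|z/\delta\|^2\big)\dd t\le C(\mathrm dD+R\dd t)\quad\text{on }[t_0,T].
\end{equation}
The next lemma replaces $\delta$ by the smaller distance $\varrho$ on $\Sigma$.

\begin{lemma}\label{hardy}
Let $t_1\in(t_0,T]$, and suppose that $D(t)-D(t-1)\le1/4$ for $t\le t_1$. If $0\le\gamma\le1$ and $\zeta(t)=e^{\gamma(t-t_1)}$, then
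\[
\iint_{\Sigma\cap\{t\le t_1\}}\zeta\,\frac{z^2}{\varrho^2}\le C\int_{t_0}^{t_1}\zeta\,(\mathrm dD+R\dd t).
\]
\end{lemma}

\begin{proof}
Take an active $j$ such that $P(X_j,2r_j)$ meets $\{t_0\le t\le t_1\}$. Write $r=r_j$, $B=B_j$ and $J=J_j\cap(-\infty,t_1]$. Then $12r^2\le|J|\le1$, so $|J\cap G_j|\ge r^2$, and the increment $D(J)$ of $D$ over $J$ is at most $1/4$. Put
\[
m_j=\iint_{(J\cap[t_0,t_1])\times B}\Big(|\nabla z|^2+\frac{z^2}{\delta^2}+|\nabla g|^2+g^2+\varrho^2|\partial_t\Psi|^2\Big).
\]
Choose a probability density $\theta\in C_c^\infty(B)$ with $\theta+r|\nabla\theta|\le Cr^{-n}$, and let $\bar z(t)=\langle z(t),\theta\rangle$. Averaging over $J\cap G_j$ and using \eqref{goodtimes}, we get $\inf_J\bar z^2\le Cr^{-n}m_j$.

In $Q_{(t_0,T)}$ the function $z$ satisfies
\[
\mathrm dz=(\Delta g+\lambda g-\partial_t\Psi)\dd t+(z+\Psi)\dd D.
\]
Since $\Psi\le Cr$ on $P_j$, the variation of $\bar z$ on $J$ is at most
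\[
Cr^{-n/2}m_j^{1/2}+\big(\sup\nolimits_J|\bar z|+Cr\big)D(J).
\]
Absorbing the supremum gives $r^n\sup_J\bar z^2\le Cm_j+Cr^{n+2}D(J)$. By the Poincar\'e inequality,
\[
r^{-2}\iint_{J\times B}z^2\le Cm_j+Cr^n\sup_J\bar z^2\le Cm_j+C|B|\,D(J).
\]
The weight $\zeta$ varies by a bounded factor on $J$. We multiply by it and sum over $j$, using bounded overlap, $|\Omega_t|\le1$ and \eqref{zg}.
\end{proof}

\subsection{The two-sided estimate}

\begin{proposition}\label{lower}
There is $\varepsilon_0=\varepsilon_0(n,\kappa,M)>0$ such that, if {\rm\textbf{(S)}} holds with $\varepsilon=\varepsilon_0$, then
\begin{equation}\label{lowerest}
D(T)\le C\cS([t_0,T])+C,\qquad\langle v(T),\delta(T,\cdot)\rangle\ge c\|v(T)\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $t_1\le T$ be the largest time up to which
\begin{equation}\label{boot}
\|z(t)\|\le1,\qquad D(t)-D(t-1)\le1/4.
\end{equation}
By continuity, $t_1>t_0$. Testing the heat equation against $\Psi$ gives, on $[t_0,t_1]$,
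\[
\mathrm d\langle\psi,\Psi\rangle=\langle\psi,\Psi\rangle\dd D+\big[\langle\psi,\partial_t\Psi\rangle-\cA_t(\psi,\Psi)\big]\dd t.
\]
To justify this, first test against $N^{-1/2}\sum_{r_j>\eta}\chi_j\Psi_j$. This function has compact support in $Q_{[t_0,t_1]}$, vanishes outside $\Sigma$, and obeys the pointwise bounds of Lemma \ref{aux}(1). Lemma \ref{hardy} shows that $\psi/\varrho$ is square integrable on $\Sigma\cap Q_{[t_0,t_1]}$. We may therefore let $\eta\to0$ by dominated convergence.

Since $\|z\|^2=2-2\langle\psi,\Psi\rangle$ and $\langle\Psi,\partial_t\Psi\rangle=0$, the identity becomes
\[
\tfrac12\dd\|z\|^2+\langle\psi,\Psi\rangle\dd D=\big[\cA_t(\psi,\Psi)-\langle z,\partial_t\Psi\rangle\big]\dd t.
\]
Here $\langle\psi,\Psi\rangle\ge1/2$ by \eqref{boot}. Also $\cA_t(\Psi)=\cA_t(\Psi-\phi_t)\le R$, so $|\cA_t(\psi,\Psi)|^2\le\cA_t(\psi)R$. Let $\zeta$ be as in Lemma \ref{hardy}, and put
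\[
Y_1=\int_{t_0}^{t_1}\zeta\dd D,\qquad Y_2=\int_{t_0}^{t_1}\zeta R\dd t.
\]
Multiply the identity by $\zeta$ and integrate. From $z(t_0)=0$, \eqref{zg} and Lemma \ref{hardy} we obtain
\[
\|z(t_1)\|^2+Y_1\le C\gamma(Y_1+Y_2)+C\big[(Y_1+Y_2)Y_2\big]^{1/2}.
\]
Hence there is a constant $\gamma_0\in(0,1]$ such that
\begin{equation}\label{closed}
\|z(t_1)\|^2+Y_1\le CY_2\quad\text{for }0\le\gamma\le\gamma_0.
\end{equation}

For $\gamma=\gamma_0$, \textbf{(S)} and Lemma \ref{aux}(3) give $Y_2\le C\varepsilon$. If $\varepsilon$ is small, both inequalities in \eqref{boot} are then strict at $t_1$. So $t_1=T$. Taking $\gamma=0$ in \eqref{closed} gives the first estimate in \eqref{lowerest}. The second follows from $\langle\psi,\Psi\rangle\ge1/2$ and $\Psi\le C\delta$.
\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{thm}
Assume {\rm\textbf{(Q)}}, and let $u=U(\cdot,0)u_0$.
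\begin{enumerate}
\item[(1)] For all $t\ge0$,
\[
\|u(t)\|\le C\|u_0\|\exp\Big(-\int_0^t\lambda(s)\dd s-c\,\cS([0,t])\Big).
\]
\item[(2)] If $\limsup_{t\to\infty}\cS([t,t+1])<\varepsilon_0$, there is $c_1=c_1(u_0,Q,M)>0$ such that, for all $t\ge0$,
\[
\|u(t)\|\ge c_1\exp\Big(-\int_0^t\lambda(s)\dd s-C\,\cS([0,t])\Big).
\]
\item[(3)] If the signed distance to $\partial\Omega_t$ is uniformly continuous in $(t,x)$, the estimate in {\rm(2)} holds without the smallness assumption. In this case $C$ also depends on the modulus of continuity.
\item[(4)] The relation \eqref{adiabatic} holds if and only if $\cS([0,\infty))<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1)} This is Proposition \ref{upper}.

\textbf{(2)} Choose $t_0>0$ such that \textbf{(S)} holds with $\varepsilon=\varepsilon_0$ for every $T>t_0$. The function $u(t_0)$ has a positive minimum on $\{\delta(t_0,\cdot)\ge\varepsilon_0\}$. By Lemma \ref{aux}, $u(t_0)\ge c_1\Psi(t_0)$ with $c_1$ independent of $T$. Thus $u\ge c_1v$, and Proposition \ref{lower} applies. Decreasing $c_1$ covers $t\le t_0$.

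\textbf{(3)} Let $K_t=\{x:\delta(t,x)\ge\eta\}$, where $\eta<\min\{\varepsilon_0,\kappa/2\}$ is a small constant. The second estimate in \eqref{lowerest} then gives $\max_{K_T}v(T)\ge c\|v(T)\|$.

By the ball conditions, any two points of $K_t$ are joined in $K_t$ by a path of bounded length, and $K_t$ contains a point with $\delta\ge\kappa$. Divide $[t,t+1]$ into a fixed number of intervals on which the signed distance varies by less than $\eta/4$. Following such paths, we can join any point of $K_t$ at time $t$ to any point of $K_{t+1}$ at time $t+1$, with bounded speed and with $\varrho$ bounded below. The parabolic Harnack inequality gives
\[
\min_{K_{t+1}}u(t+1)\ge c\max_{K_t}u(t),\qquad t\ge1.
\]
For integers $k\ge1$, put $m_k=\exp(\int_0^k\lambda)\min_{K_k}u(k)$. Then $m_{k+1}\ge cm_k$. Call $k$ good if $\cS([k-2,k+4])\le\varepsilon_0$. If $k,\dots,l-1$ are good, Proposition \ref{lower} on $[k,l]$ and the Harnack inequality give
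\[
m_{l+1}\ge c\,e^{-C\cS([k,l])}m_k.
\]
At most $C\cS([0,t])+C$ integers in $[1,t]$ are not good, and the number of maximal runs of good integers obeys the same bound. Multiplying the inequalities yields $m_k\ge c\,m_1e^{-C\cS([0,k])}$. Since $|K_k|\ge c$ and the deficit of $u$ is nondecreasing, (3) follows.

\textbf{(4)} Necessity follows from (1). If the total cost is finite, then $\cS([t,t+1])\to0$, so (1) and (2) give \eqref{adiabatic}.
\end{proof}

\section{Threshold dynamics}

\subsection{General domains}

We understand \eqref{main} in the mild sense,
\[
u(t)=U(t,0)u_0+\int_0^tU(t,s)f(u(s))\dd s.
\]
The operators $U(t,s)$ are positive contractions of $L^\infty$. So under \textbf{(F1)} or \textbf{(F2)} there is a unique global nonnegative solution, and the comparison principle holds. Put
\[
\Gamma(t)=\int_0^t(\alpha-\lambda(s))\dd s.
\]
This function is bounded above if the habitat is never supercritical, that is, if $\lambda\ge\alpha$.

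\begin{theorem}\label{threshold}
Assume {\rm\textbf{(Q)}}, and let $u$ solve \eqref{main}.
\begin{enumerate}
\item[(1)] Suppose that {\rm\textbf{(F1)}} holds and $\sup\Gamma<\infty$. If $\cS([0,\infty))=\infty$, then $u(t)\to0$ uniformly. Otherwise $\|u(t)\|\asymp e^{\Gamma(t)}$. In particular, $\liminf_{t\to\infty}\|u(t)\|>0$ if and only if $\inf\Gamma>-\infty$ and $\cS([0,\infty))<\infty$.
\item[(2)] If {\rm\textbf{(F2)}} holds and $\cS([0,\infty))<\infty$, then
\[
\|u(t)\|\asymp y(t):=\frac{e^{\Gamma(t)}}{1+\int_0^te^{\Gamma(s)}\dd s}.
\]
\end{enumerate}
The implied constants may depend on all the data, but not on $t$.
\end{theorem}

\begin{proof}
Let $w(t)=\exp(\int_0^t\lambda)U(t,0)u_0$. By Lemma \ref{energy} and \eqref{dom}, $\|w(t)\|\le\|u_0\|$ and $\|w(t+1)\|_\infty\le C\|w(t)\|$. Thus $w$ is bounded. By Theorem \ref{thm}, it tends to zero uniformly if the total cost is infinite, and $\|w(t)\|\asymp1$ otherwise.

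\textbf{(1)} The bounded function $e^\Gamma w$ solves \eqref{main} with $\alpha u$ in place of $f(u)$. It is a supersolution, and $\eta e^\Gamma w$ is a solution for small $\eta\in(0,1)$. Hence $\eta e^\Gamma w\le u\le e^\Gamma w$.

\textbf{(2)} We have $y'=(\alpha-\lambda)y-y^2$ and $y(0)=1$. The function $\eta yw$ solves the linear equation with growth rate $\alpha-y$. It is therefore a subsolution when $\eta w\le1$, and this gives the lower bound. Next, the extension of $u$ by zero satisfies $\partial_tu\le\Delta u+\alpha u-u^2$ in distributions. Mollifying as in Lemma \ref{energy} and using $\int u^3\ge\|u\|^3$, we get
\[
\mathrm d\|u\|\le\big[(\alpha-\lambda)\|u\|-\|u\|^2\big]\dd t.
\]
So $\|u(t)\|\le\max\{1,\|u_0\|\}\,y(t)$.
\end{proof}

\begin{remark}
The constants $c$ and $C$ in \eqref{twosided} differ. If $\Gamma(t)$ and $\cS([0,t])$ tend to $+\infty$ at comparable rates, which requires a supercritical habitat, these estimates need not decide whether the population persists.
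\end{remark}

\subsection{The critical length of a moving interval}

Let $n=1$ and $\Omega_t=(a(t),b(t))$. Condition \textbf{(Q)} says that $a,b$ are continuous and that $L=b-a$ takes values in $[2\kappa,1]$. Define the inward and the total displacement by
\[
e(t,s)=\max\{a(s)-a(t),\,b(t)-b(s),\,0\},\qquad q(t,s)=\max\{e(t,s),e(s,t)\}.
\]
Both satisfy the triangle inequality. Put
\[
h(t)=\min\Big\{1,\sup_{|s-t|\le1}\big(e(t,s)-|t-s|^{1/2}\big)\Big\},\qquad
k(t,s)=\frac{\min\{q(t,s)^2,|t-s|\}}{|t-s|^{3/2}},
\]
and
\[
\cH(I)=\int_I\Big(h(t)+\int_{|s-t|\le1}k(t,s)\dd s\Big)\dd t.
\]
The function $h$ measures the distance of the endpoints from their inner H\"older envelopes of order $1/2$. The double integral is a truncated $H^{1/4}$ energy.

\begin{lemma}\label{explicit}
Let $I^*$ be the $10$-neighbourhood of an interval $I$. Then $\cS(I)\le C\cH(I^+)$ and $\cH(I)\le C\cS(I^*)$.
\end{lemma}

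\begin{proof}
Write $E_t=\{x:(t,x)\in E\}$, and recall that $\phi_t(x)=\sqrt{2/L}\sin(\pi(x-a)/L)$.

If $x\in E_t$, there is $(s,y)\notin Q$ such that $|x-y|$ and $|t-s|^{1/2}$ are less than $\delta(t,x)/4$. Then $e(t,s)\ge3\delta(t,x)/4$, so $\delta(t,x)\le2h(t)$. Hence $|E_t|\le4h(t)$. By \eqref{fubini}, the terms of $\cS(I)$ that involve an exposed point contribute at most $C\int_{I^+}h$. In the remaining terms, $\varrho\asymp\delta$ and $|\Phi(t,x)-\Phi(s,x)|\le C\min\{q,\delta\}$. Since
\[
\int_{|t-s|^{1/2}}^\infty\delta^{-4}\min\{q^2,\delta^2\}\dd\delta\le Ck(t,s),
\]
the first inequality follows.

For the second, let $K=4M$, fix a small constant $r_0\le\kappa/(5K)$, and put
\[
\ell(t)=\sup\{r\in[0,r_0]:e(t,s)\ge Kr\text{ for some }|s-t|\le r^2\}.
\]

\textbf{Step 1.} Let $r>0$ and $s$ be as in this supremum. At one end of $\Omega_t$, the points with $Kr/2<\delta<Kr$ lie outside $\Omega_s$. They have $\varrho\le r$, so they are exposed. Thus $\ell(t)\le|E_t|$.

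\textbf{Step 2.} Consider pairs with $r:=|t-s|^{1/2}\le r_0$. Since $k\le1/r$, those with $\max\{\ell(t),\ell(s)\}\ge r$ contribute at most $C\int_{I^+}\ell$ to the integral of $k$. For the other pairs $q<Kr$. Choose an endpoint whose displacement equals $q$, say $a$, and let $3Kr\le x-a(t)\le4Kr$. Along the segment joining $(a(t),L(t))$ to $(a(s),L(s))$, the eigenfunction at $x$ satisfies $\partial_a\phi\le-c$ and $|\partial_L\phi|\le Cr_0$. For small $r_0$, this gives $|\Phi(t,x)-\Phi(s,x)|\ge cq$.

Both $\delta(t,x)$ and $\delta(s,x)$ are comparable to $r$. Moreover, $\varrho(t,x)\ge12r$ unless $(t,x)\in E$. Therefore
\[
q^2\le C|\Phi^\flat(t,x)-\Phi^\flat(s,x)|^2\one_{\{|t-s|\le\varrho(t,x)^2/4\}}+Cr^2\big(\one_E(t,x)+\one_E(s,x)\big).
\]
Multiply by $r^{-4}$ and integrate over these $x$, and then over $s$ and $t$. In the first term we use $r^{-4}\le C\varrho^{-4}$. In the others we use that the integral of $|t-s|^{-1}$ over $|t-s|\asymp\delta^2$ is bounded. With Step 1, we obtain
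\[
\int_I\int_{|s-t|\le r_0^2}k(t,s)\dd s\dd t\le C\cS(I^+).
\]

\textbf{Step 3.} If $r_0^2\le|t-s|\le2$, divide the interval between $t$ and $s$ into $\lceil2r_0^{-2}\rceil$ equal parts. At these time lags $k\asymp\min\{q^2,1\}$. The triangle inequality and a change of variables extend the last estimate to $|s-t|\le2$, with the $3$-neighbourhood of $I$ in place of $I^+$.

\textbf{Step 4.} Suppose $h(t)>0$. There is $s$ such that $p=\min\{e(t,s),1\}$ satisfies $p\ge h(t)/2$ and $|t-s|\le p^2$. Let $r=pr_0/(2K)$. If $|t'-s|\le r^2$, then $|t-t'|\le2p^2$, and either $q(t,t')\ge p/2$ or $e(t',s)\ge p/2$. In the first case $k(t,t')\ge c/p$. In the second case $\ell(t')\ge r$. Integration in $t'$ gives
\[
h(t)\le C\int_{|t'-t|\le2}\Big(k(t,t')+|t-t'|^{-1/2}\one_{\{|t-t'|\le C\ell(t')^2\}}\Big)\dd t'.
\]
We integrate over $t\in I$ and apply Steps 3 and 1 to the two terms.
\end{proof}

Thus $\cH$ can replace $\cS$ in the estimates of Theorems \ref{thm} and \ref{threshold}. The following result covers, in particular, every interval as in \textbf{(Q)} whose length never exceeds $L_*=\pi/\sqrt\alpha$.

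\begin{theorem}\label{interval}
Let $n=1$. Assume {\rm\textbf{(Q)}}, {\rm\textbf{(F1)}} and $\int_0^\infty(L-L_*)_+\dd t<\infty$, and let $u$ solve \eqref{main}.
\begin{enumerate}
\item[(1)] If $\int_0^\infty(L_*-L)_+\dd t+\cH([0,\infty))<\infty$, then $\inf_{t\ge0}\|u(t)\|>0$.
\item[(2)] If this sum is infinite, then $u(t)\to0$ uniformly as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $\alpha-\lambda=\pi^2(L_*^{-2}-L^{-2})$ equals $L-L_*$ times a factor lying between two positive constants. So $\Gamma$ is bounded if $(L_*-L)_+$ is integrable, and tends to $-\infty$ otherwise. In the first case we apply Lemma \ref{explicit} and Theorem \ref{threshold}(1). In the second we use the bound $u\le e^\Gamma w$ from the proof of that theorem.
\end{proof}

\section{Examples}

We take $n=1$ and $\alpha=\pi^2$, so that $L_*=1$, and we assume \textbf{(F1)}.

\medskip\noindent\textbf{Case 1. Motions of finite energy.}
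Suppose that $a,b$ are locally absolutely continuous and $\dot a,\dot b\in L^2(0,\infty)$. For $s<t$ we have $q(t,s)^2\le(t-s)\int_s^t(\dot a^2+\dot b^2)$. Hence $h(t)=0$ for large $t$, and $\cH([0,\infty))<\infty$. The population persists exactly when $\int_0^\infty(1-L)\dd t<\infty$. No condition on the accelerations is needed.

\medskip\noindent\textbf{Case 2. Periodic vibrations.}
Let $a(t)=\epsilon\sin\omega t$ and $b=a+1$, with $\epsilon>0$ small. For a lag $\tau>0$ we have $q(t,t+\tau)\le\epsilon\min\{2,\omega\tau\}$. So $h\le2\epsilon$, and $h=0$ if $2\epsilon^2\omega\le1$. Integrating these bounds shows that the mean of $\cH$ per unit time is at most a constant times
\[
\min\{\epsilon^2\omega^2,\ \epsilon^2\omega^{1/2},\ \epsilon\}.
\]
The time average of $q(t,t+\tau)^2$ is $2\epsilon^2\sin^2(\omega\tau/2)$. The lags $\tau\asymp\max\{\epsilon^2,\min\{1,\omega^{-1}\}\}$ therefore give the matching lower bound. Since $\cH([t,t+1])\le C\epsilon$, Theorem \ref{thm}(1) and (2) apply. The exponential decay rate of the heat flow exceeds $\pi^2$ by an amount comparable to the displayed minimum, uniformly for small $\epsilon$ and all $\omega>0$.

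\medskip\noindent\textbf{Case 3. Vibrations of increasing frequency.}
Let $a(t)=(1+t)^{-\beta}\sin\big((1+t)^{1+\gamma}\big)$ and $b=a+1$, with $\beta,\gamma>0$. Near a large time $t$, the amplitude is of order $t^{-\beta}$ and the frequency is of order $t^\gamma$. The computation of Case 2 gives
\[
\cH([t,t+1])\asymp\min\{t^{\gamma/2-2\beta},\,t^{-\beta}\}.
\]
Thus the population persists if and only if $\beta>\min\{1,\frac12+\frac\gamma4\}$. Finite kinetic energy would require $\beta>\frac12+\gamma$. In particular, persistence at the critical length is compatible with unbounded velocities.

\medskip\noindent\textbf{Case 4. Brief intrusions.}
Let $b=1$. Let $a\ge0$ vanish except on an interval of length at most $\epsilon_j^2/8$ around each integer $j\ge1$, where its maximum is $a(j)=\epsilon_j\le1/2$. The $j$th intrusion contributes an amount comparable to $\epsilon_j^3$ to $\int h$. It contributes at most $C\epsilon_j^3$ to the other integrals in Theorem \ref{interval}. The population persists if and only if $\sum_j\epsilon_j^3<\infty$, however short the intrusions are.

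\end{document}
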